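\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\dv}{div}

\begin{document}
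\title[Maximal ranks over function fields]{Absolutely simple abelian
varieties of\\ asymptotically maximal rank over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper determines how fast the ranks of absolutely simple abelian
varieties over a rational function field can grow with their
conductors. Throughout, $k=\F_q$ is a finite field of characteristic
$p$ and $K=k(t)$. For an abelian variety $J$ over $K$ we write $N(J)$
for the degree of its conductor. We call $J$ \emph{admissible} if it is
absolutely simple, non-isotrivial (not isogenous over $\Kbar$ to an
abelian variety defined over $\kbar$), and satisfies the conjecture of
Birch and Swinnerton-Dyer (BSD): $\rk J(K)=\ord_{s=1}L(J/K,s)$.

Ulmer \cite[Theorem~1.1]{U07} proved that for all $p$, $g$, and $R$
there is an admissible abelian variety of dimension $g$ and rank at
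least $R$ over $\F_p(t)$. Our first result is the optimal quantitative
form of his theorem.

\begin{thm}\label{thm:fixed}
For every prime power $q$ and every $g\ge1$, the largest rank of an
admissible abelian variety $J$ of dimension $g$ over $\F_q(t)$ with
$N(J)\le N$ is
$$(1+o(1))\frac{N}{2\log_qN}$$
as $N\to\infty$ through all integers. Equivalently, the least conductor
degree needed for rank at least $R$ is $(2+o(1))R\log_qR$.
\end{thm}

The upper bound goes back to Brumer \cite{Br}. Its main term was known
to be attained at conductors of degree $q^n+O(1)$, by \cite{U02} for
$g=1$ and by \cite[\S11]{U07} for $p>2$. Between these degrees those
examples fall short by a factor of up to $q$, and for $p=2$ the examples
of \cite{U07} lose a further factor $2g-1$.

When $g$ is allowed to grow, the ranks can be larger than
$N/(2\log_qN)$ by an unbounded factor. The correct function is
$$\rho(g,N)=\frac{N}{2\log_q(N/g)},$$
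and our main result is an asymptotic formula valid whenever
$N/g\to\infty$.

\begin{thm}\label{thm:uniform}
For every $q$ and every $\epsilon>0$ there is a constant $C$ such that
the following hold for all $g\ge1$ and $N\ge Cg$.
\begin{enumerate}
\item Every abelian variety $J$ over $\F_q(t)$ with $\dim J\le g$ and
$N(J)\le N$ has algebraic and analytic rank at most
$(1+\epsilon)\rho(g,N)$.
\item There is an admissible $J$ with $\dim J\le g$, $N(J)\le N$, and
rank at least $(1-\epsilon)\rho(g,N)$.
\end{enumerate}
\end{thm}

The difficulty in (2) is absolute simplicity, since otherwise one could
use powers of an elliptic curve. We can also prescribe the dimension
exactly, and rule out extra endomorphisms, at the cost of a factor of at
most 2.

\begin{thm}\label{thm:exact}
For every $q$ and every $\epsilon>0$ there is a constant $C$ such that
for all $g\ge1$ and $N\ge Cg$ there is an admissible $J$ over $\F_q(t)$
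of dimension exactly $g$ with $\en(J_\Kbar)=\Z$, $N(J)\le N$, and
$$\rk J(K)\ge(1-\epsilon)\max\left\{\frac{N}{2\log_qN},\
\frac12\rho(g,N)\right\}.$$
\end{thm}

This is asymptotically sharp when $g=N^{o(1)}$. We do not know whether
the remaining factor can be removed for every $g$. The order of
magnitude, however, is settled with no restriction on the parameters.

\begin{cor}\label{cor:conductor}
For all $g\ge1$ and $R\ge0$, the least conductor degree of an admissible
abelian variety over $\F_q(t)$ of dimension $g$ and rank at least $R$
lies between two positive multiples, depending only on $q$, of
$g+R\log(2+R/g)$.
\end{cor}

\subsection{}
The lower bound in Theorem~\ref{thm:fixed} comes from the results of
\cite{U07} and a lemma on the divisors of $q^n+1$
(Sections~\ref{s:div} and \ref{s:kummer}). For large $g$ we use a
different construction. We take factors of Jacobians whose associated
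surfaces become ruled over a curve $Y$ after an inseparable extension.
Their $L$-functions are products of Euler factors attached to finitely
many points of $Y$, and we draw $Y$ from a tower of Garcia and
Stichtenoth \cite{GS}. The tools are in
Sections~\ref{s:tower} through \ref{s:AS}, the lower bounds are proved
in Sections~\ref{s:uniform} and \ref{s:exact}, and the upper bound in
Section~\ref{s:bounds}.

\subsection{}
Several ingredients have antecedents. The Frobenius identity used in
Subsection~\ref{ss:odd} is the device behind the explicit points of
\cite{U14} and \cite{CUV}. Ranks in Artin-Schreier extensions were
studied by Pries and Ulmer \cite{PU}, and Jacobians with cyclotomic
multiplication and large rank by Berger et al.\ \cite{B+}. The idea of
reaching every genus through double covers of the curves in a good
tower is taken from \cite{E+}.

\section{Divisors of $q^n+1$}\label{s:div}
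We write $\varphi$ for Euler's function.

\begin{lemma}\label{lemma:div}
For every $\epsilon>0$ there is a constant $C_0\ge4$ such that for every
real $a\ge C_0$ there is an odd integer $n\in[a,(1+\epsilon)a]$ with the
following properties.
\begin{enumerate}
\item $n$ has a divisor $j$ with $n/C_0\le j\le\epsilon n$.
\item For every real $M$ with $C_0\le M\le q^n/n^3$, there are odd
divisors $d$ and $e$ of $q^n+1$ such that $d$ and $\varphi(e)$ lie in
$[M/(1+\epsilon),M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be either the identity or $\varphi$. All constants below
are chosen to work for both. The integers $(q^3+1)/(q+1)$ and
$(q^5+1)/(q+1)$ are odd, coprime, and greater than 1, so $q^{15}+1$ has
two distinct odd prime factors $\ell_1,\ell_2$. Let
$\MM=\{\ell_1^i\ell_2^j:i,j\ge1\}$. Since $\log\ell_1/\log\ell_2$ is
irrational, the ratio of consecutive elements of $\MM$ tends to 1. The
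same holds for $\theta(\MM)$, which is a constant multiple of $\MM$.

Choose an odd multiple $n_0$ of $15\ell_1\ell_2$ with
$\varphi(n_0)/n_0\le1/(4\ell_1\ell_2)$. For $n\in n_0\MM$ let $A_n$ be
the largest divisor of $q^n+1$ prime to $2n_0$. For each prime
$r\mid2n_0$ we have $\ord_r(q^n+1)\le\ord_r(n)+O(1)$, so
$A_n\gg q^n/n$. As $\varphi(A)\ge A/(1+\log_2A)$, we may fix
$n_1\in n_0\MM$ such that
$$\theta(A_n)\ge q^n/n^3\ge q^{n/2}\qquad(n\in n_0\MM,\ n\ge n_1).$$

Put $B=A_{n_1}$. Call $A$ \emph{dense} if consecutive elements of
$\{\theta(d):d\mid A\}$ have ratio at most $B$. Thus $A_{n_1}$ is dense.
If $A$ is dense, $f$ is prime to $A$, and $f\le\theta(A)$, then $Af$ is
dense, because the intervals $[1,\theta(A)]$ and
$\theta(f)[1,\theta(A)]$ overlap. For $\ell\in\{\ell_1,\ell_2\}$, the
quotient $(q^{\ell n}+1)/(q^n+1)$ is the product of the cyclotomic
values $\Phi_{2c}(q)$ with $c\mid\ell n$ and $c\nmid n$. Each is at most
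$$(q+1)^{\varphi(c)}\le q^{2\ell\varphi(n)}\le q^{n/2}.$$
A prime not dividing $2n_0$ divides at most one $\Phi_{2c}(q)$ with
$c\mid\ell n$. By induction, $A_n$ is therefore dense for all
$n\in n_1\MM$.

Choose $C_1\ge1$ so that $\theta(\MM)$ meets $[y/(1+\epsilon),y]$ for all
$y\ge C_1$. Choose $s\in\MM$ with $s\ge1/\epsilon$ which is divisible by
every $d\in\MM$ with $\varphi(d)\le BC_1$. For large $a$ there is
$n\in n_1s\MM$ in $[a,(1+\epsilon)a]$, and $j=n/s$ satisfies (1). Since
$15s\mid n$, we have $s\mid q^n+1$. Given $M\in[C_1,q^n/n^3]$, choose
$d_1\mid A_n$ with $y=M/\theta(d_1)\in[C_1,BC_1]$, and then $d_2\in\MM$
with $\theta(d_2)\in[y/(1+\epsilon),y]$. Then $d_2\mid s$, and $d_1d_2$
is the divisor required in (2).
\end{proof}

\section{Kummer towers}\label{s:kummer}

\begin{prop}\label{prop:kummer}
For every $\epsilon>0$ there is a constant $C$ such that for $g\ge1$ and
$N\ge Cg$ there is an admissible $J$ of dimension $g$ with
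$\en(J_\Kbar)=\Z$, $N(J)\le N$, and rank at least
$(1-\epsilon)N/(2\log_qN)$.
\end{prop}

\begin{proof}
We need a curve of genus $g$ over $k(u)$ whose Jacobian $J$ and whose
Galois representation $V=H^1(J)$ have the following properties.
\begin{enumerate}
\item The geometric monodromy group of $V$ is $\Sp_{2g}$.
\item BSD holds for $J$ over $k(u^{1/d})$ for all $d$ prime to $p$.
\item The degree of the conductor of $V$ away from $0$ and $\infty$, plus
the Swan conductors at $0$ and $\infty$, equals 1.
\end{enumerate}
For $p>2$ such curves are given in \cite[\S7]{U07} (see also
\cite[\S11]{U07}). For $p=2$, the curve $y^2+xy=x^{2g+1}+vx$ over $k(v)$
satisfies (1) and (2), is unramified away from $0$ and $\infty$, is tame
at $0$, and has Swan conductor $2g-1$ at $\infty$
\cite[5.5 and 7.2]{U07}. Scaling $x$ and $y$ by $v$ shows that it is the
base change of
$$y^2+xy=ux^{2g+1}+x$$
under $u=v^{2g-1}$. This base change is tame, so the new curve satisfies
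(1) and (3). It satisfies (2) because BSD descends through finite
separable extensions.

Now let $d\mid q^n+1$ and $u=t^d$. By (1) and (2), $J$ is admissible
over $K$ with $\en(J_\Kbar)=\Z$, and by (3) we have $N(J)\le d+4g$. The
orbits of multiplication by $q$ on the characters $\chi$ of $\mu_d$ are
stable under inversion and have at most $2n$ elements. By
\cite[4.4 and Theorem~4.5]{U07}, each orbit for which $\chi^2\ne1$ and
$V\otimes\chi$ has conductor of odd degree contributes a zero of
$L(J/K,s)$ at $s=1$. For all but $4g$ characters, $V\otimes\chi$ has no
inertia invariants at $0$ or $\infty$, and then its conductor has degree
$4g+1$. Hence
$$\rk J(K)\ge(d-4g-2)/2n.$$
Apply Lemma~\ref{lemma:div} with $a=(1+\epsilon)\log_qN$ and $M=N-4g$.
This gives the proposition with $O(\epsilon)$ in place of $\epsilon$,
which suffices.
\end{proof}

\section{Covers of the line with many split fibers}\label{s:tower}
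Let $n\ge3$ be odd, and put $Q=q^n$ and
$\Lambda=\{\xi\in\kbar:\xi^Q=-\xi\}$.

\subsection{}
Define $T_0=k(w)$, $w_0=w$, and $T_i=T_{i-1}(x_i)$, where
$$x_i^Q+x_i=w_{i-1},\qquad
w_i=\frac{x_i^{Q+1}}{w_{i-1}}=\frac{x_i^Q}{x_i^{Q-1}+1}.$$
This is the tower of \cite[\S3]{GS}, where it is proved that $T_\nu$ has
genus at most $Q^\nu$. The following facts are immediate by induction.
The extension $T_\nu/T_0$ has degree $Q^\nu$ and is totally ramified
over $w=\infty$, where $w_\nu$ has a simple pole. Away from
$w=0,\infty$ it is unramified and $w_\nu$ is a unit. The function
$w_\nu$ has degree $Q^\nu$. Over a value $w\in\F_Q^\times$, all the
$x_i$ lie in $\F_{Q^2}$ and all the $w_i$ lie in $\F_Q^\times$.

\subsection{}\label{ss:Y}
Let $\nu\ge0$, let $e_1,e_2$ be odd divisors of $Q+1$, and put
$m=Q^\nu e_1e_2$. Let $Y$ be the smooth projective curve over $k$ with
function field $T_\nu(z_1,z_2,x)$, where
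$$z_1^{e_1}=w,\qquad z_2^{e_2}=w^2+w+1,\qquad
w=\begin{cases}(x^2-1)/(x^2+1)&\text{if $p>2$,}\\
(x+1)/x&\text{if $p=2$.}\end{cases}$$
Let $S$ be the set of points of the $x$-line where $w(w^2+w+1)$ has a
zero or pole. It has at most 8 elements, on which $x^2$ takes values in
$\P^1(\F_{q^2})$. If $p=2$ then $S=\F_4$.

\begin{lemma}\label{lemma:Y}
The curve $Y$ is geometrically connected of genus $g_Y\le7m$. The map
$x:Y\to\P^1$ has degree $m$ and is \'etale outside $S$. Every geometric
point over $\Lambda\setminus S$ is rational over $\F_{Q^2}$, and $w_\nu$
takes a value in $\F_Q^\times$ there.
\end{lemma}

\begin{proof}
Ramification at $w=0$ and at the roots of $w^2+w+1$ shows that
$\kbar(w,z_1,z_2)$ has degree $e_1e_2$ over $\kbar(w)$. The degrees
$Q^\nu$, $e_1e_2$, and $[k(x):k(w)]$ are pairwise coprime, so the three
extensions are geometrically linearly disjoint. The extension
$T_\nu(z_1,z_2)/T_\nu$ is tame with at most $4Q^\nu$ branch points, so
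$T_\nu(z_1,z_2)$ has genus at most $3m$. For $p>2$, adjoining $x$ gives a
double cover with at most $2m$ branch points. Thus $g_Y\le7m$. On
$\Lambda\setminus S$, both $w$ and $w^2+w+1$ lie in $\F_Q^\times$, and
all $(Q+1)$-th roots of elements of $\F_Q^\times$ lie in $\F_{Q^2}$.
\end{proof}

\begin{lemma}\label{lemma:local}
The completion of $\kbar T_\nu$ over $w=\infty$ is $\kbar((1/s))$, where
$w$ is a separable additive polynomial in $s$. In particular it is Galois
over $\kbar((1/w))$, and the Galois group acts by translations of $s$.
\end{lemma}

\begin{proof}
Suppose this holds for $\nu-1$. Then $w_{\nu-1}=cs+r$ with
$c\in\kbar^\times$ and $r$ integral. By Hensel's lemma $r=r_1^Q+r_1$
with $r_1$ integral. Then $s'=x_\nu-r_1$ satisfies $s'^Q+s'=cs$.
\end{proof}

\section{$L$-functions and BSD}\label{s:L}
Unless otherwise stated, cohomology is geometric and has coefficients in
$\overline\Q_\ell$ with $\ell\ne p$. For an abelian variety $J$ over $K$,
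let $\FF_J$ be the middle extension sheaf on $\P^1$ with generic stalk
$H^1(J)$, and put $H(J)=H^1(\P^1,\FF_J)$. If $J$ is absolutely simple
and non-isotrivial, then $\FF_J$ has no $H^0$ or $H^2$. With $T=q^{-s}$,
the trace formula and the Grothendieck-Ogg-Shafarevich formula then give
\begin{equation}\label{eq:L}
L(J/K,T)=\det(1-T\,Fr\mid H(J)),\qquad N(J)=\dim H(J)+4\dim J.
\end{equation}

\begin{lemma}\label{lemma:pure}
Let $\VV$ be a constructible sheaf on $\P^1_k$ with generic stalk
$H^1(J)$. If $H^1(\P^1,\VV)$ is pure of weight $2$, then the natural map
$H^1(\P^1,\VV)\to H(J)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\VV\to\FF_J$ has punctual kernel and cokernel. So the map on
$H^1$ is onto, and its kernel is a quotient of a finite sum of stalks of
$\FF_J$. These have weights at most 1 \cite[1.8.1]{De}.
\end{proof}

\begin{lemma}\label{lemma:BSD}
Let $X$ be a smooth projective geometrically connected curve over $K$.
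Suppose its function field is contained in a field $F(z)$, where $F$ is
the function field of a curve over $k$. Then BSD holds for every isogeny
factor of $\jac X$.
\end{lemma}

\begin{proof}
The surface over $k$ attached to $X$ is dominated by a product of
curves. This implies the Tate conjecture for the surface and hence BSD
for $\jac X$; see the proof of \cite[Theorem~6.2]{U07}. The rank of an
abelian variety over $K$ is at most its analytic rank \cite{KT}, and
both are additive in products, so equality holds for each factor.
\end{proof}

\section{Artin-Schreier covers}\label{s:AS}

\subsection{}\label{ss:AS}
Let $Y$ be a smooth projective geometrically connected curve over $k$,
and let $x\in k(Y)$ be non-constant with only simple poles. Let
$h,f\in k(Y)$ be such that $h$, $f$, and $1/f$ are regular at the poles
of $x$. Let $e$ be prime to $p$ and suppose that the cover $Y'$ of $Y$
defined by $v^e=f$ is geometrically connected. Let $X$ be the cover of
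$Y'\times_kk(u)$ defined by
$$z^p-z=h+ux.$$
It is smooth over $k(u)$: at the poles of $x$ the right side has simple
poles, and elsewhere $X$ is \'etale locally the constant cover
$z^p-z=h$.

Let $B\subset\jac X$ be the abelian subvariety, defined over $k(u)$, on
which $\Z/p\Z\times\mu_e$ acts through its faithful characters
$(\psi,\lambda)$. Thus $H^1(B)=\bigoplus V_{\psi,\lambda}$. Let
$\eta_{\psi,\lambda}$ be the middle extension to $Y_\kbar$ of
$\LL_\psi(h)\otimes\LL_\lambda(f)$, and let
$\FF_{\psi,\lambda}=x_*\eta_{\psi,\lambda}$. Then $V_{\psi,\lambda}$ is
the generic stalk of the Fourier transform
$$u\mapsto H^1_c(\A^1,\FF_{\psi,\lambda}\otimes\LL_\psi(ux)).$$

Assume in this section that every $\FF_{\psi,\lambda}$ is irreducible and
non-constant. Let $G$ be the absolute Galois group of $\kbar(u)$. Since
$\FF_{\psi,\lambda}$ is unramified at $\infty$, Fourier inversion and
stationary phase \cite[7.3--7.5]{Ka} give the following.
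\begin{itemize}
\item[(F1)] $V_{\psi,\lambda}$ is an irreducible representation of $G$,
unramified away from $0$ and $\infty$. Inertia at $0$ acts unipotently
and non-trivially, and the slopes at $\infty$ are at most 1.
\item[(F2)] If
$V_{\psi^a,\lambda'}\cong V_{\psi,\lambda}\otimes\LL_\psi(\gamma u)$ with
$a\in\F_p^\times$ and $\gamma\in\kbar$, then $\FF_{\psi^a,\lambda'}$ is
the pull-back of $\FF_{\psi,\lambda}$ under $x\mapsto ax-\gamma$.
\end{itemize}

\begin{prop}\label{prop:simple}
Let $J\subset B$ be an abelian subvariety with
$H^1(J)\cong V_1\oplus\dots\oplus V_r$, each $V_i$ being one of the
$V_{\psi,\lambda}$. Suppose that $\en(J_{\kbar(u)})\otimes\Q$ contains a
field $E$ of degree $r$, and that $V_i\cong V_j\otimes\LL_\psi(\gamma u)$
only when $i=j$ and $\gamma=0$. Then the geometric endomorphism algebra
of $J$ is $E$, and $J$ is absolutely simple and non-isotrivial.
\end{prop}

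\begin{proof}
Since $\en_G(H^1(J))$ has dimension $r$, we have
$\en(J_{\kbar(u)})\otimes\Q=E$. So $J$ is simple over $\kbar(u)$, and its
geometric simple factors are conjugate under $G$ up to isogeny. By (F1),
$J$ has semistable reduction with non-zero toric part at $u=0$. Hence it
is non-isotrivial and has positive $p$-rank. Every geometric simple
factor thus has positive $p$-rank, and the geometric endomorphisms of
$J$ act faithfully on its \'etale $p$-adic Tate module.

The group $G$ acts on this module through a pro-$p$ group. Indeed, let
$\sigma$ generate the Galois group of $\pi:X\to Y'\times_kk(u)$. The
filtration of $\pi_*\F_p$ by the images of the powers of $\sigma-1$ has
graded pieces $\F_p$ and $j_!\F_p$, where $j$ is the inclusion of the
complement of the branch locus. The branch locus is defined over $k$, so
by proper base change $G$ acts trivially on the cohomology of these
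pieces. Thus $G$ acts unipotently on $H^1(X,\F_p)$, and through a
pro-$p$ group on $H^1(X,\Z_p)$.

Let $G_1\subset G$ be the subgroup fixing all geometric endomorphisms of
$J$. We have shown that $G/G_1$ is a finite $p$-group. It suffices to
prove that the $V_i$ remain irreducible and pairwise non-isomorphic on
$G_1$. We claim that otherwise $V_i\cong V_j\otimes\omega$ for a
character $\omega$ of $G/G_1$, with $i\ne j$ or $\omega\ne1$.

If $V_i|_{G_1}$ is not isotypic, then $V_i$ is induced from a proper
subgroup containing $G_1$, hence from a normal subgroup of index $p$, and
the claim follows. If it is isotypic and reducible, then
$\en_{G_1}(V_i)=\en(W)$ for an irreducible projective representation $W$
of $G/G_1$ of dimension greater than 1. This lifts to an irreducible
representation of a finite $p$-group, which is induced from a subgroup of
index $p$. So $\en(W)$ contains a non-trivial character. Finally, if
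$V_i$ and $V_j$ are irreducible and isomorphic on $G_1$, take
$\omega=\Hom_{G_1}(V_j,V_i)$. This proves the claim.

By (F1), such an $\omega$ is unramified away from $0$ and $\infty$, tame
and hence unramified at $0$, and of slope at most 1 at $\infty$. So
$\omega=\LL_\psi(\gamma u)$ for some $\gamma$, contrary to the
hypothesis.
\end{proof}

\subsection{}\label{ss:additive}
Let $c(T)=\sum_{i=0}^dc_iT^i\in k[T]$ be a divisor of $T^n+1$ of degree
$d$. Put
$$\Lambda_c=\Big\{\xi\in\kbar:\sum c_i\xi^{q^i}=0\Big\},\qquad
A(t)=\sum c_it^{q^{d-i}}.$$
Then $\Lambda_c$ is a subgroup of $\Lambda$ of order $q^d$. Modulo
elements of the form $r^p-r$ we have
\begin{equation}\label{eq:adjoint}
\xi A(t)\equiv\Big(\sum c_i\xi^{q^i}\Big)^{1/q^d}\,t.
\end{equation}
We view $B$ as an abelian variety over $K$ by setting $u=A(t)$.

\begin{prop}\label{prop:AS}
BSD holds for every isogeny factor of $B$ over $K$, and there is a
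natural isomorphism, compatible with Frobenius,
\begin{equation}\label{eq:sky}
H(B)\cong\bigoplus_{\psi,\lambda}\ \bigoplus_{\xi\in\Lambda_c}
(\FF_{\psi,\lambda})_\xi(-1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:adjoint}, over $F=k(Y')^{1/q^d}$ the equation of $X$ can be
written $z'^p-z'=h+bt$ with $b\in F^\times$. So the function field of
$X$ over $K$ lies in $F(z')$, and Lemma~\ref{lemma:BSD} applies.

Let $Y^\circ$ be the complement of the poles of $x$. The sheaf
$\LL=\bigoplus\eta_{\psi,\lambda}\otimes\LL_\psi(xA(t))$ on
$\A^1\times Y^\circ$ is defined over $k$. Its direct image with compact
supports on $\A^1$ is a single sheaf $\VV$ in degree 1, with generic
stalk $H^1(B)$. Hence $H^1_c(\A^1,\VV)=H^2_c(\A^1\times Y^\circ,\LL)$.

Now project to $Y^\circ$. By \eqref{eq:adjoint}, the sheaf
$\LL_\psi(\xi A(t))$ on $\A^1$ has no cohomology if
$\xi\notin\Lambda_c$, and is trivial over $k(\xi)$ if
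$\xi\in\Lambda_c$. So $H^2_c(\A^1\times Y^\circ,\LL)$ is the right side
of \eqref{eq:sky}. This is pure of weight 2, and we conclude by applying
Lemma~\ref{lemma:pure} to the extension of $\VV$ by zero.
\end{proof}

\section{Proof of the second part of Theorem~\ref{thm:uniform}}
\label{s:uniform}

\subsection{}
Take $Y$ as in Subsection~\ref{ss:Y} with $e_1=e_2=1$, so that $m=Q^\nu$.
The poles of $x$ lie over $w=1$ and are therefore simple. Let $e>1$ be an
odd divisor of $Q+1$, and apply Section~\ref{s:AS} with
\begin{align*}
h&=\frac{x\,w_\nu^2}{x^2-1},&f&=\frac{x^2}{x^2+1}&&\text{if $p>2$,}\\
h&=w_\nu^7,&f&=\frac{x^2+x+1}{x^2}&&\text{if $p=2$.}
\end{align*}
The curve $Y'$ is geometrically connected because $f$ has a zero of order
1 or 2 on $Y$.

If $p>2$, the involution $\iota:(x,z)\mapsto(-x,-z)$ of $X$ interchanges
$V_{\psi,\lambda}$ and $V_{\psi^{-1},\lambda}$. In this case put
$J=(1+\iota)B$ and $\kappa=(p-1)/2$. If $p=2$, put $\iota=1$, $J=B$, and
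$\kappa=1$. Then $H^1(J)$ is the sum of the $V_{\psi,\lambda}$ with
$\psi$ taken up to inversion. Over $\kbar(u)$, the field
$\Q(\zeta_p+\zeta_p^{-1},\zeta_e)$, of degree $\kappa\varphi(e)$, acts on
$J$ up to isogeny. Set
$$M=\kappa\varphi(e)Q^\nu.$$

\begin{lemma}
Each $\FF_{\psi,\lambda}$ is irreducible and non-constant, and $J$ is
admissible over $K$.
\end{lemma}

\begin{proof}
Let $\xi$ be a pole of $w$ on the $x$-line. It is a simple pole, so
Lemma~\ref{lemma:local} describes $Y$ over $\xi$. There $h$ is a Laurent
series in $1/s$ with leading term $\alpha s^2$ if $p>2$ and $\alpha s^7$
if $p=2$. Let $a\ne0$. If $p>2$, then $h(s+a)-h(s)$ has a simple pole. If
$p=2$, it equals $\alpha as^6+\alpha a^2s^5+\cdots$, which is
Artin-Schreier equivalent to a function with a pole of order 5. In both
cases the local character $\eta_{\psi,\lambda}$ is wild and differs from
all its other Galois conjugates. By Mackey's criterion,
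$\FF_{\psi,\lambda}$ is wild and irreducible as a representation of the
inertia group at $\xi$.

No other point has both of these properties. At a zero of $w$, the local
representation is unramified if $\nu=0$, and it is reducible if $\nu>0$
because the fiber of $Y$ has more than one point. At a zero of $f$,
inertia acts by the tame scalar character $\lambda^2$ (if $p>2$) or
$\lambda$ (if $p=2$). Elsewhere $\FF_{\psi,\lambda}$ is unramified.

An affine map $x\mapsto ax-\gamma$ as in (F2) must therefore preserve the
poles of $w$. These are $\pm\sqrt{-1}$ if $p>2$ and $0$ if $p=2$, so
$a=\pm1$ and $\gamma=0$. Looking at a zero of $f$ then gives
$\lambda'=\lambda$, since $e$ is odd. Now apply
Propositions~\ref{prop:simple} and \ref{prop:AS}.
\end{proof}

\begin{lemma}\label{lemma:count}
We have $\dim J\le17M$, $N(J)\le M|\Lambda_c|+4\dim J$, and
$$\rk J(K)\ge M\big(|\Lambda_c|-4q^{n/2}\big)/2n.$$
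\end{lemma}

\begin{proof}
On $Y$ we have $\deg x=m$, $\deg h\le7m$, and $\deg f=2m$. The
Grothendieck-Ogg-Shafarevich formula gives
$$\dim V_{\psi,\lambda}\le2(g_Y+\deg x+\deg h+\deg f)\le34m,$$
which is the first bound. The space $H(J)$ is the $\iota$-invariant part
of \eqref{eq:sky}, so the second follows from \eqref{eq:L}.

For all but at most $4q^{n/2}$ elements $\xi\in\Lambda_c$, the square
$\xi^2$ has degree exactly $n$ over $k$. Let $y$ be a point of $Y$ over
such a $\xi$. By Lemma~\ref{lemma:Y}, $y$ is rational over $\F_{Q^2}$,
the value $h(y)\in\Lambda$ has trace zero to $\F_Q$, and
$f(y)\in\F_Q^\times$ is an $e$-th power in $\F_{Q^2}$. So $(Fr/q)^{2n}$
is the identity on the corresponding summands of \eqref{eq:sky}.

Group these summands according to the pair $(\xi^2,\lambda)$. Each group
is stable under $\iota$. Frobenius permutes the groups in orbits of
length exactly $2n$, because $\lambda^Q=\lambda^{-1}\ne\lambda$. The
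$\iota$-invariant part of their sum has dimension at least
$M(|\Lambda_c|-4q^{n/2})$, and the multiplicity of the eigenvalue $q$ on
it is its dimension divided by $2n$.
\end{proof}

\subsection{}
We now choose the parameters. Let $\epsilon<1/10$ and let $Z=N/g$ be
large in terms of $q$ and $\epsilon$. It suffices to obtain rank at least
$(1-O(\epsilon))\rho(g,N)$. If $g\le N^{6\epsilon}$, this follows from
Proposition~\ref{prop:kummer}. So assume
$g>N^{6\epsilon}\ge Z^{6\epsilon}$.

Take $n$ and $j$ from Lemma~\ref{lemma:div} with
$a=(1+3\epsilon)\log_qZ$. Then $Q\le Z^{1+5\epsilon}$, so
$(N-4g)/(\kappa Q)$ is large, and we may write it as $Q^\mu M_0$ with
$\mu\ge0$ and $C_0\le M_0<C_0Q$.
\begin{itemize}
\item If $M_0\le Q/n^3$, put $c=T^n+1$, $\nu=\mu$, and $M_1=M_0$.
\item Otherwise put $c=(T^n+1)/(T^j+1)$, $\nu=\mu+1$, and
$M_1=M_0q^j/Q$, so that $q^j/n^3\le M_1\le C_0q^j$.
\end{itemize}
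In both cases $C_0\le M_1\le Q/n^3$ and
$\kappa M_1Q^\nu|\Lambda_c|=N-4g$. Choose $e$ with
$\varphi(e)\in[M_1/(1+\epsilon),M_1]$. Then
$$\frac{N-4g}{1+\epsilon}\le M|\Lambda_c|\le N-4g,\qquad
|\Lambda_c|\ge Q^{1-\epsilon}\ge Z^{1+\epsilon}.$$
Lemma~\ref{lemma:count} gives $\dim J\le17gZ^{-\epsilon}\le g$,
$N(J)\le N$, and $\rk J(K)\ge(1-O(\epsilon))N/2n$. Since
$n\le(1+5\epsilon)\log_qZ$, this proves part (2) of
Theorem~\ref{thm:uniform}.

\section{Proof of Theorem~\ref{thm:exact}}\label{s:exact}

\subsection{}\label{ss:goal}
By Proposition~\ref{prop:kummer}, it remains to reach the bound
$\rho(g,N)/2$ when $g>\sqrt N$. Let $\epsilon<1/10$ and let $Z=N/g<g$ be
large. Take $n$ from Lemma~\ref{lemma:div} with $a=(1+\epsilon)\log_qZ$.
The number $M=(N-4g)/(Q+1)$ is large, so $M=Q^\nu M_0$ with $\nu\ge0$ and
$C_0^2\le M_0<C_0^2Q$. Use Lemma~\ref{lemma:div} to choose $e_1$ just
below $\sqrt{M_0}$ and then $e_2$ just below $M_0/e_1$. The curve $Y$ of
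Subsection~\ref{ss:Y} then has $M/(1+\epsilon)\le m\le M$. Moreover
$m\le gZ^{-\epsilon}$ and $n\le2\log_qg$, so $(m+n)/g$ is as small as we
like.

Let $\Sigma$ be the set of closed points of $Y$ over
$\Lambda\setminus S$. They have degree at most $2n$, and
$|\Sigma|\ge m(Q-8)/2n\ge(1-O(\epsilon))\rho(g,N)$. In view of
\eqref{eq:L}, it suffices to construct an admissible $J$ of dimension $g$
with $\en(J_\Kbar)=\Z$ and
\begin{equation}\label{eq:goal}
\dim H(J)\le m(Q+1),\qquad\rk J(K)\ge(1/2-\epsilon)|\Sigma|.
\end{equation}

Put $\theta=x^2$ if $p>2$ and $\theta=x^4+x$ if $p=2$. Call a closed
point $P$ of $Y$ \emph{good} if $\theta(P)$ is finite and generates
$k(P)$ over $k$. Only $O(mq^{\delta/2})$ points of degree $\delta$ are
not good, so by Weil's bound there are good points of every degree
$\delta\ge g/2$. For such a $P$, the values $\pm x(P)$ lie outside
$S\cup\Lambda$.

\subsection{}
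Suppose $p=2$. Then $x$ has simple poles. Choose a good point $P$ of
degree $\delta=g+1-g_Y-m$. For $y\in\Sigma$ the evaluation map
$H^0(Y,\mathcal O(P))\to k(y)$ is onto, by Riemann-Roch. So exactly half
of the $h\in H^0(Y,\mathcal O(P))$ have $h(y)$ of absolute trace zero.
The constants form a fraction at most $q^{g_Y-\delta}<\epsilon$ of this
space. Hence some non-constant $h$ has trace zero at no fewer than
$(1/2-\epsilon)|\Sigma|$ points of $\Sigma$. Apply Section~\ref{s:AS}
with this $h$, with $e=f=1$ and $c=T^n+1$, and put $J=B$. Then
$\dim J=g_Y-1+m+\delta=g$.

Let $b$ be the value of $x$ at a geometric point of $P$, and write
$\FF=x_*\eta$ for the only sheaf $\FF_{\psi,\lambda}$. By Frobenius
reciprocity, the pull-back to $Y$ of any irreducible summand of $\FF$
contains $\eta$, so every summand is ramified at $b$. But the inertia
invariants of $\FF$ at $b$ have codimension 1. So $\FF$ is irreducible.

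Suppose $\FF$ is invariant under $x\mapsto x+\gamma$. Every point of $Y$
over $x=0$ is ramified, so the inertia invariants there have codimension
at least $m/2\ge2$. This happens at no point outside $S=\F_4$, and so
$\gamma\in\F_4$. Then $b+\gamma$ is a conjugate of $b$ with the same
value of $\theta$, and $\gamma=0$ because $P$ is good.

By Propositions~\ref{prop:simple} and \ref{prop:AS}, $J$ is admissible
with $\en(J_\Kbar)=\Z$ and $\dim H(J)\le mQ$. Each $y\in\Sigma$ where $h$
has trace zero contributes the factor $1-(qT)^{\deg y}$ to $L(J/K,T)$.
This proves \eqref{eq:goal} for $p=2$.

\subsection{}
From now on $p>2$. Put $\delta=2(g+1-g_Y-m)$ and fix a divisor $D$ on $Y$
of degree $\delta/2$ with support disjoint from $\Sigma$. Let
$\mathcal H$ be the set of $h\in k(Y)^\times$ with $\dv h=P-2D$ for some
good point $P$.

Let $y\in\Sigma$ and $\alpha\in k(y)^\times$. The $h\in\mathcal H$ with
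$h(y)=\alpha$ correspond bijectively to the good points in one ray class
modulo $y$ of degree $\delta$. The number $c_y$ of ray classes of degree
zero is at most $(1+\sqrt q)^{2g_Y}q^{\deg y}\le q^{21m+2n}$. By the
Riemann hypothesis for ray class characters, the number of these $h$ is
$$\frac{q^\delta}{\delta c_y}+O\big((m+n)q^{\delta/2}\big).$$
The main term does not depend on $\alpha$, and it dominates because
$\delta\ge g$. Averaging over $\mathcal H$, we find an $h\in\mathcal H$
which is a square in $k(y)$ for at least $(1/2-\epsilon)|\Sigma|$ points
$y\in\Sigma$. Fix this $h$ and the corresponding $P$.

\subsection{}\label{ss:odd}
Let $\pi:X\to Y_K$ be the double cover
$$z^2=h\,(t-x)(t^Q+x),$$
and let $J\subset\jac X$ be its Prym variety. The cover is branched at
the $\delta+2m$ geometric points of $P$, $x^{-1}(t)$, and $x^{-1}(-t^Q)$.
So $\dim J=g_Y-1+m+\delta/2=g$. Over $F=k(Y)^{1/Q}$ the equation becomes
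$z'^2=h(t-x)/(t+x^{1/Q})$, which can be solved for $t$. Thus BSD holds
for $J$ by Lemma~\ref{lemma:BSD}.

Let $\LL$ be the quadratic character sheaf of $h(t-x)(t^Q+x)$ on the
complement of its branch divisor in $\P^1\times Y$, extended by zero. On
each curve $\{t\}\times Y$ it is ramified at some point of $P$. So its
direct image on $\P^1$ is a single sheaf $\VV$ in degree 1, with generic
stalk $H^1(J)$, and $H^1(\P^1,\VV)=H^2(\P^1\times Y,\LL)$.

Now restrict $\LL$ to $\P^1\times\{y\}$, and let $\xi=x(y)$. If $y\in P$
we get zero. If $y\notin P$ and $\xi\notin\Lambda\cup\{\infty\}$, we get a
tame rank one sheaf ramified at exactly two points, which has no
cohomology. If $\xi\in\Lambda$, then
$$(t-\xi)(t^Q+\xi)=(t-\xi)^{Q+1}$$
is a square. In this case, and also if $\xi=\infty$, we get a
geometrically constant sheaf on an affine line. Hence
$H^2(\P^1\times Y,\LL)$ is pure of weight 2, and by
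Lemma~\ref{lemma:pure}
$$\det(1-T\,Fr\mid H(J))=\prod_{x(y)\in\Lambda\cup\{\infty\}}
\big(1-\varepsilon_y(qT)^{\deg y}\big).$$
Here $y$ runs over closed points, $\varepsilon_y=\pm1$, and
$\varepsilon_y=1$ if $y\in\Sigma$ and $h(y)$ is a square. So
\eqref{eq:goal} will follow once we know that $\en(J_\Kbar)=\Z$. (This
also gives non-isotriviality, because abelian varieties over $\kbar$ have
complex multiplication.)

Take $\ell=2$, and let $G$ be the absolute Galois group of $\kbar(t)$. We
identify $V=H^1(J)$ with the rational Tate module of $J$ as a
representation of $G$. Fix a geometric point $\beta$ of $P$, put
$b=x(\beta)$, and define $t_1,t_2\in\kbar$ by $t_1=b$ and $t_2^Q=-b$.
They are distinct since $b\notin\Lambda$.

\begin{lemma}\label{lemma:quotient}
Every non-zero quotient $W$ of the representation $V$ is ramified at
$t_1$ or at $t_2$.
\end{lemma}

\begin{proof}
Otherwise $W$ defines a lisse sheaf $\WW$ on an open set
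$U\subset\A^1_\kbar$ containing $t_1$ and $t_2$, and
$$H^3_c(U\times Y,\LL\otimes\WW^\vee)=H^2_c(U,\VV\otimes\WW^\vee)\ne0.$$
Let $R^i$ be the direct images with compact supports of
$\LL\otimes\WW^\vee$ on $Y$. On the generic fiber, inertia at $t=x$ acts
by $-1$, so $R^2$ is punctual. Hence $H^2(Y,R^1)\ne0$.

Generically $R^1=\eta\otimes x^*\GG$, where $\eta$ is the quadratic
character sheaf of $h$, and the stalk of $\GG$ at $\xi$ is $H^1_c$ on $U$
of the twist of $\WW^\vee$ by $\sqrt{(t-\xi)(t^Q+\xi)}$. After a purely
inseparable base change, the two moving singular points are sections. Near
$\xi=b$ they are disjoint and lie in $U$, so the Swan conductors are
constant there. By Deligne's semicontinuity theorem \cite{La}, $\GG$ is
lisse at $b$. So inertia at $\beta$ acts on the generic stalk of $R^1$ by
a non-trivial scalar character, and $H^2(Y,R^1)=0$. This is a
contradiction.
\end{proof}

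\begin{lemma}\label{lemma:transvections}
For $i=1,2$, inertia at $t_i$ acts non-trivially on $V$ by symplectic
transvections along a vector $\alpha_i$. For all $\sigma,\tau\in G$ we
have $\langle\sigma\alpha_1,\tau\alpha_2\rangle\ne0$.
\end{lemma}

\begin{proof}
Work over the strict henselization at $t_i$. Since $P$ is good, the values
$\pm x$ at the geometric points of $P$ are all distinct, and $x$ is
\'etale over them. So the branch points of $\pi$ extend to sections, and
exactly two of these meet. One is $\beta$. The other is a point $y_i$,
with $x(y_1)=t$ and $x(y_2)=-t^Q$. Thus $X$ has a model whose special
fiber is irreducible with one node, and $\jac X$ has semistable reduction
of toric rank 1. By \cite[Exp.~IX]{SGA}, inertia acts by non-trivial
transvections along a generator $\alpha_i\in T_2\jac X$ of the Tate module
of the torus. We have $\alpha_i\in V$ because $Y$ is constant.

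We compute $\alpha_i$ modulo 2. Let $D_i$ be the point of $\jac Y$ which
satisfies $2D_i=y_i-\beta$ and reduces to 0. Writing a tilde for the point
of $X$ over a branch point, put
$$v_i=\tilde y_i-\tilde\beta-\pi^*D_i\in(\jac X)[2].$$
Near the node the model is $z^2=(\text{unit})(x-b)(x-x(y_i))$, and
$\tilde y_i-\tilde\beta$ is the divisor of $z/(x-b)$. On the normalization
of the special fiber this function takes opposite non-zero values at the
two points over the node. So $v_i$ reduces to the element $-1$ of the
torus, and $\alpha_i\equiv v_i\pmod2$.

Consequently $\sigma v_1$ and $\tau v_2$ are the classes of
$\frac12\dv\pi^*f_1$ and $\frac12\dv\pi^*f_2$, for functions $f_i$ on
$Y_\Kbar$ with $\dv f_i\equiv y_i'-\beta\pmod2$. Here $x(y_1')=t$ and
$x(y_2')=-t^Q$, so $y_1'\ne y_2'$. The formula for the Weil pairing as a
product of local symbols \cite{Ho}, followed by Weil reciprocity on $Y$,
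gives
$$e_2(\sigma v_1,\tau v_2)
=\prod_{y\in Y(\Kbar)}\frac{f_2^{\ord_yf_1}}{f_1^{\ord_yf_2}}(y)
=\prod_{y\in Y(\Kbar)}(-1)^{\ord_yf_1\cdot\ord_yf_2}=-1.$$
So $\langle\sigma\alpha_1,\tau\alpha_2\rangle$ is a 2-adic unit.
\end{proof}

\subsection{}
By Lemma~\ref{lemma:quotient}, the vectors $\sigma\alpha_i$ span $V$. The
transvections along them are unipotent, so they lie in the identity
component $G^0$ of the geometric monodromy group. A non-zero $G^0$-stable
subspace of $V$ is not orthogonal to every $\sigma\alpha_i$, and so
contains one of them. By Lemma~\ref{lemma:transvections} it then contains
all of them. Thus $G^0$ acts irreducibly and $\en(J_\Kbar)=\Z$. This
finishes the proof of Theorem~\ref{thm:exact}.

\section{Rank bounds}\label{s:bounds}
The following is Brumer's argument \cite{Br}, with the dependence on the
dimension made explicit.

\begin{prop}\label{prop:upper}
Let $J$ be an abelian variety over $K$ with $\dim J\le g$ and
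$N(J)\le N$, and suppose $L=\lfloor2\log_q(N/g)\rfloor\ge1$. Then
$$\rk J(K)\le\ord_{s=1}L(J/K,s)\le\frac NL\Big(1+\frac{100}L\Big).$$
\end{prop}

\begin{proof}
The first inequality is in \cite{KT}. The space $H^i(\P^1,\FF_J)$ is pure
of weight $i+1$ \cite[3.2.3]{De}. It has dimension at most $2\dim J$ for
$i=0,2$, and hence at most $N$ for $i=1$. Let $qz_1,qz_2,\dots$ be the
eigenvalues of Frobenius on $H(J)$, so that $|z_j|=1$. The trace formula
gives
$$\Big|\sum_jz_j^i\Big|\le4g(1+q^{-i})q^{i/2}\le6gq^{i/2}\qquad(i\ge1).$$
The Fej\'er kernel $\sum_{|i|<L}(1-|i|/L)z^i$ is non-negative on the unit
circle and equals $L$ at $z=1$. If $r$ is the analytic rank, summing over
the $z_j$ gives
$$Lr\le N+\frac{12gq^{L/2}}L\sum_{i\ge1}iq^{-i/2}\le N+\frac{100N}L.
\qedhere$$
\end{proof}

\subsection{}
This proves part (1) of Theorem~\ref{thm:uniform}. Together with
Proposition~\ref{prop:kummer}, it also proves Theorem~\ref{thm:fixed}.

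For the upper bound in Corollary~\ref{cor:conductor}, apply
Theorem~\ref{thm:exact} with $\epsilon=1/2$ and with $N$ a sufficiently
large constant multiple of $g+R\log(2+R/g)$. For the lower bound, let $J$
be admissible of dimension $g$ and rank at least $R$. By \eqref{eq:L} we
have $N(J)\ge4g+R$, which suffices if $R\le qg$. If $R>qg$,
Proposition~\ref{prop:upper} gives
$N(J)\gg_qR\log(N(J)/g)\ge R\log(2+R/g)$.

\end{document}
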